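\documentclass[12pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\p}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\out}{\operatorname{Out}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}

\title[Infinitely generated outer automorphism groups]{Automatic, semihyperbolic groups with infinitely generated outer automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a residually finite group which is both automatic and semihyperbolic, and whose outer automorphism group is not finitely generated. More generally, for each $n$ there is such a group whose outer automorphism group has type $F_n$ but not type $F_{n+1}$. We also construct a semihyperbolic group whose outer automorphism group has type $FP_\infty$ but is not finitely presented. All of these groups are central extensions of CAT(0) groups, and are quasi-isometric to CAT(0) groups.
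\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Bumagin--Wise showed that finite generation of a group $G$ places no restriction on $\out(G)$ beyond countability \cite{BW}. Even a one-relator group can have an infinitely generated outer automorphism group, as Collins--Levin proved for $\operatorname{BS}(2,4)$ \cite{CL} (see \cite{AHV} for higher-rank examples). Logan used HNN-extensions to prescribe much of $\out(G)$ while keeping $G$ manageable, for instance finitely presented and residually finite \cite{Logan}.

Under curvature hypotheses the known results point the other way. The group $\out(G)$ is finitely generated if $G$ is hyperbolic \cite{RS} \cite{Levitt}, toral relatively hyperbolic \cite{GL}, a right-angled Artin group \cite{Laurence} or, by recent work of Fioravanti, any compact special group \cite{Fioravanti}. Fioravanti observes that the familiar wild examples are far from non-positively curved, and describes the behaviour of automorphisms under non-positive curvature as a fundamental open problem \cite[Section 1]{Fioravanti}. Its most basic instance is the following.

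\begin{question}
\label{q:main}
Is $\out(G)$ finitely generated whenever $G$ is non-positively curved?
\end{question}

Two standard coarse notions of non-positive curvature are (synchronous) \emph{automaticity} \cite{ECHLPT} and \emph{semihyperbolicity} \cite{AB}. Our main result answers Question \ref{q:main} negatively for both at once. Recall that a group has \emph{type $F_n$} if it has a classifying space with finite $n$-skeleton. Thus every group has type $F_0$, type $F_1$ means finitely generated, and type $F_2$ means finitely presented. Type $FP_n$ is the weaker, homological version of this property.

\begin{theorem}
\label{thm:main}
For each $n\geq0$ there is a group $G_n$ which is automatic, semihyperbolic, residually finite and quasi-isometric to a CAT(0) group, and such that $\out(G_n)$ has type $F_n$ but not type $FP_{n+1}$.

In particular, $\out(G_0)$ is not finitely generated. It has a subgroup of finite index which maps onto a free group of infinite rank.
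\end{theorem}

To our knowledge, no automatic group and no semihyperbolic group was previously known to have an infinitely generated outer automorphism group. The phenomenon discovered by Bestvina--Brady \cite{BB} also occurs.

\begin{theorem}
\label{thm:FP}
There is a semihyperbolic, residually finite group whose outer automorphism group has type $FP_\infty$ but is not finitely presented.
\end{theorem}

Our groups are not themselves CAT(0), and we do not know whether they are biautomatic. We do not settle Question \ref{q:main} for these two classes.

\p{The construction}
Both theorems come from a construction which converts the stabiliser of a character into a full outer automorphism group, up to a kernel of type $F_\infty$. For a group $H$ and an epimorphism $\chi:H\to\Z$, write
\[
\out(H,\chi):=\{[\alpha]\in\out(H):\chi\circ\alpha=\pm\chi\}.
\]

\begin{theorem}
\label{thm:construction}
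Let $H$ be a CAT(0) group with trivial centre and let $\chi:H\to\Z$ be an epimorphism. There is a central extension $1\to\Z\to G\to\Gamma\to1$, with $\Gamma$ a CAT(0) group, such that:
\begin{enumerate}
\item $G$ is semihyperbolic and quasi-isometric to $\Gamma\times\Z$;
\item if $H$ is virtually free then $G$ is automatic;
\item if $H$ is residually finite then so is $G$;
\item there is a group $\mathcal K$ of type $F_\infty$ and an exact sequence
\[
1\to\mathcal K\to\out(G)\to\out(H,\chi)\to1.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Combine Lemmas \ref{lem:CAT0} and \ref{lem:RF} with Theorems \ref{thm:semihyp}, \ref{thm:automatic} and \ref{thm:description}.
\end{proof}

Up to finite direct factors in its vertex groups, $\Gamma$ is the double of $H\times H$ along three subgroups: the two factors and the diagonal. The character $\chi$ is stored in the Euler class of the extension. A bounded class would be useless for this purpose, since automorphisms preserve its norm and so its orbit is finite. Our class is only weakly bounded in the sense of Neumann--Reeves \cite{NR}. This is enough to control the geometry of $G$, and it holds because projecting a factor of $H\times H$ onto the diagonal strictly contracts distances.

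\p{Related work}
Weakly bounded classes which are not bounded were found by Frigerio--Sisto \cite{FS} and, over finitely presented groups, by Ascari--Milizia \cite{AM}. Combings and automatic structures on central extensions go back to Gersten \cite{Gersten} and Neumann--Reeves \cite{NR}. Bridson used doubles of direct products to construct exotic combable groups \cite{Bridson}. Our automatic structure starts from a normal form of the kind studied by Hermiller--Holt--Rees--Susse \cite{HHRS}; we make it synchronous by inserting bounded corrections.

\p{Outline of the paper}
Section \ref{sec:groups} defines $\Gamma$ and $G$. Section \ref{sec:semihyp} shows that $G$ is semihyperbolic (Theorem \ref{thm:semihyp}), and Section \ref{sec:automatic} that it is automatic when $H$ is virtually free (Theorem \ref{thm:automatic}). Section \ref{sec:description} computes $\out(G)$ (Theorem \ref{thm:description}). In Section \ref{sec:applications} we choose suitable pairs $(H,\chi)$ and deduce Theorems \ref{thm:main} and \ref{thm:FP}.

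\section{Central extensions of doubles}
\label{sec:groups}

In Sections \ref{sec:groups}--\ref{sec:description} we fix a group $H$ with trivial centre, acting geometrically on a proper CAT(0) space $X$ with base point $o$, and an epimorphism $\chi:H\to\Z$.

\p{The group \boldmath{$\Gamma$}}
A CAT(0) group has finitely many conjugacy classes of finite subgroups. We may therefore choose distinct primes $p_+,p_-$, neither of which is the order of an element of $H$. Let $R_\pm$ be cyclic of order $p_\pm$, put $P_\pm:=H\times H\times R_\pm$, and define embeddings $\iota_j^\pm:H\to P_\pm$ by
\[
\iota_1^\pm(h)=(h,1,1),\qquad\iota_2^\pm(h)=(1,h,1),\qquad\iota_3^\pm(h)=(h,h,1).
\]
Let
\[
\Gamma:=\langle P_+,P_-,t_1,t_2,t_3\ ;\ t_3=1,\ \iota_j^+(h)t_j=t_j\iota_j^-(h)\ \ (h\in H,\ j=1,2,3)\rangle.
\]
This is the fundamental group of a graph of groups with two vertices and three edges. Its Bass--Serre tree $\cT$ has vertices $v_\pm$ with stabilisers $P_\pm$, and edges $e_j=[v_+,t_jv_-]$ with stabilisers $\iota_j^+(H)$. Translates of $e_j$ are said to have \emph{type $j$}.

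\begin{lemma}
\label{lem:vertices}
The subgroups of $\Gamma$ of order $p_\pm$ are the conjugates of $R_\pm$, and the centraliser of $R_\pm$ is $P_\pm$. The centre of $\Gamma$ is trivial.
\end{lemma}

\begin{proof}
Finite subgroups fix vertices of $\cT$, which gives the first claim. As $R_\pm$ fixes no edge, its only fixed vertex is $v_\pm$, and so its centraliser is $P_\pm$. The centre of $\Gamma$ therefore lies in $P_+\cap P_-\cong H$, and is trivial.
\end{proof}

Let $\rho:\Gamma\to H\times H$ be the homomorphism which is the identity on both copies of $H\times H$ and kills $R_\pm$ and each $t_j$. Give $X\times X$ the product metric, and for $g\in\Gamma$ put $Y_{ge_j}:=\rho(g)Y_j$, where
\[
Y_1=X\times\{o\},\qquad Y_2=\{o\}\times X,\qquad Y_3=\{(x,x):x\in X\}.
\]
This assigns a closed convex subset $Y_e$ of $X\times X$ to each edge $e$ of $\cT$. If $e$ has type $3$ then $Y_e$ is the graph $\{(x,hx):x\in X\}$ of some $h\in H$.

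\begin{lemma}
\label{lem:CAT0}
$\Gamma$ is a CAT(0) group.
\end{lemma}

\begin{proof}
Take a copy $\{v\}\times X\times X$ of $X\times X$ for each vertex $v$ of $\cT$, and join these by a strip $e\times Y_e$ for each edge $e$. The result is a tree of CAT(0) spaces glued along closed convex subsets, so it is CAT(0) \cite[Chapter II.11]{BH}. The group $\Gamma$ acts on it via its action on $\cT$ and the map $\rho$. The action is geometric, because vertex and edge stabilisers act geometrically on the corresponding pieces.
\end{proof}

\p{The group \boldmath{$G$}}
Define homomorphisms $\psi,\nu:\Gamma\to\Z$ as follows. If $\rho(g)=(h,h')$ then $\psi(g):=\chi(h)$, while $\nu(g)$ is the exponent sum of $t_1$ in $g$. Let $G$ be the set $\Gamma\times\Z$ with multiplication
\[
(g,a)(g',a'):=(gg',\,a+a'+\psi(g)\nu(g')).
\]
This is the pull-back of the integral Heisenberg group along $(\psi,\nu):\Gamma\to\Z^2$. By Lemma \ref{lem:vertices}, the centre of $G$ is generated by $c:=(1,1)$.

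\begin{lemma}
\label{lem:RF}
If $H$ is residually finite then so is $G$.
\end{lemma}

\begin{proof}
Replacing $H$ by a finite quotient $\overline H$ in the definition of $\Gamma$ gives a virtually free quotient $\overline\Gamma$ of $\Gamma$. The subgroups $\iota_j^\pm(H)$ of $P_\pm$ are defined by equations in the three coordinates. Hence any given non-trivial reduced word for $\Gamma$ remains non-trivial and reduced in $\overline\Gamma$ when $\overline H$ is suitably chosen. So $\Gamma$ is residually finite. Finally, $G$ embeds in the direct product of $\Gamma$ and the Heisenberg group.
\end{proof}

\p{A model for \boldmath{$G$}}
The orbit $Ho$ is discrete, the orbit map is a quasi-isometry, and $\chi$ kills the stabiliser of $o$. So there is an integer $\lambda\geq1$ with $|\chi(h)|\leq\lambda\,d(o,ho)$ for all $h\in H$. The function
\[
f(x):=\inf_{h\in H}\bigl(\chi(h)+\lambda\,d(x,ho)\bigr)
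\]
is then finite and $\lambda$-Lipschitz on $X$, and $f(hx)=f(x)+\chi(h)$. For $z=(x,y)\in X\times X$ we write $f(z):=f(x)$, so that $f(\rho(g)z)=f(z)+\psi(g)$. We also define $\nu$ on the vertex set $V\cT$, by $\nu(gv_\pm):=\nu(g)$.

The group $G$ acts on $\Omega:=V\cT\times(X\times X)\times\R$ by
\[
(g,b)\cdot(v,z,a):=(gv,\ \rho(g)z,\ a+b+\psi(g)\nu(v)).
\]
Put $z_0:=(o,o)$ and $\xi_0:=(v_+,z_0,0)$. We consider two kinds of move in $\Omega$.
\begin{itemize}
\item A \emph{slide} goes from $(v,z,a)$ to $(v,z',a')$. Its \emph{size} is $d(z,z')+|a-a'|$.
\item If $e$ joins $v$ to $v'$ and $z\in Y_e$, then a \emph{crossing} of $e$ goes from $(v,z,a)$ to $\bigl(v',z,a+(\nu(v')-\nu(v))f(z)\bigr)$.
\end{itemize}
Any two points of $\Omega$ are joined by finitely many moves. The action of $G$ takes slides to slides of the same size. It takes crossings to crossings because $f(\rho(g)z)=f(z)+\psi(g)$.

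\section{Semihyperbolicity}
\label{sec:semihyp}

The goal of this section is Theorem \ref{thm:semihyp}. A finitely generated group is \emph{semihyperbolic} if there are uniformly quasi-geodesic paths $w_g$ from $1$ to $g$, constant after they arrive, such that $d(yw_g(t),w_{ygy'}(t))$ is bounded over all $g$, all times $t$, and all $y,y'$ of word length at most one. CAT(0) groups are semihyperbolic \cite{AB}.

\p{Projecting backwards}
Let $\pi_e:X\times X\to Y_e$ be the nearest-point projection, which is $1$-Lipschitz. If $e$ has type $j\in\{1,2\}$ then $\pi_e$ preserves the $j$th coordinate. If $Y_e$ is the graph of $h$ then $\pi_e(x,y)=(m,hm)$, where $m$ is the midpoint of $[x,h^{-1}y]$.

Given $v\in V\cT$ and $z\in X\times X$, let $v_+=u_0,u_1,\dots,u_n=v$ be the geodesic in $\cT$, with edges $E_k=[u_{k-1},u_k]$. Put $\epsilon_k:=\nu(u_k)-\nu(u_{k-1})$, and define
\begin{equation}
\label{eq:backwards}
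z_{n+1}:=z,\qquad z_k:=\pi_{E_k}(z_{k+1})\quad(1\leq k\leq n).
\end{equation}
Note that $\epsilon_k=0$ unless $E_k$ has type $1$. In that case $\epsilon_k=\pm1$ according as $u_{k-1}\in\Gamma v_\pm$. Hence, along consecutive edges $E_k,\dots,E_l$ of type $1$, the signs alternate while the points $z_k,\dots,z_l$ have the same first coordinate. For such edges we therefore have
\begin{equation}
\label{eq:run}
\sum_{i=k}^l\epsilon_if(z_i)=\delta f(z_l),\qquad\text{where }\delta=\sum_{i=k}^l\epsilon_i\in\{-1,0,1\}.
\end{equation}

\begin{lemma}
\label{lem:height}
Define $\beta:\Omega\to\R$ by $\beta(v,z,a):=a-\sum_{k=1}^n\epsilon_kf(z_k)$. Then $\beta$ is unchanged by crossings, and a slide of size $r$ changes it by at most $4\lambda r$.
\end{lemma}

\begin{proof}
The reverse of a crossing is a crossing, so consider a crossing of an edge $E_{n+1}$ leading away from $v_+$. As $z\in Y_{E_{n+1}}$ we have $\pi_{E_{n+1}}(z)=z$. So $z_1,\dots,z_n$ are unchanged, and both $a$ and the sum increase by $\epsilon_{n+1}f(z)$.

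Now let $z,z'\in X\times X$, and let $(z_k)$ and $(z'_k)$ be the resulting sequences for the same vertex $v$. We have $d(z_k,z'_k)\leq d(z_{k+1},z'_{k+1})$. Suppose that $E_{k+1}$ has type $1$ and $E_k$ does not. If $E_k$ has type $2$ then $z_k=z'_k$. If it has type $3$ then
\[
d(z_k,z'_k)\leq2^{-1/2}\,d(z_{k+1},z'_{k+1}),
\]
since moving one endpoint of a geodesic in $X$ moves its midpoint at most half as far. Apply (\ref{eq:run}) to each maximal run of edges of type $1$, starting with the last run. The two sums then differ by at most
\[
\lambda\,d(z,z')\sum_{i\geq0}2^{-i/2}\leq4\lambda\,d(z,z').\qedhere
\]
\end{proof}

The next proof makes this one-sided estimate two-sided by an extremal choice of section, in the manner of Neumann--Reeves \cite{NR}.

\begin{theorem}
\label{thm:semihyp}
The group $G$ is semihyperbolic, and is quasi-isometric to $\Gamma\times\Z$.
\end{theorem}

\begin{proof}
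Fix a finite generating set of $G$ containing $c$, with word length $|\cdot|$, and use its image to generate $\Gamma$. For each generator $y$, join $\xi_0$ to $y\xi_0$ by finitely many moves. Translating these moves and applying Lemma \ref{lem:height}, we find an integer $\Lambda\geq1$ such that $|\beta(x\xi_0)|\leq\Lambda|x|$ for all $x\in G$. As $\beta(xc^{-k}\xi_0)=\beta(x\xi_0)-k$, the integers $k+\Lambda|xc^{-k}|$ are bounded below by $\beta(x\xi_0)$. So we may define
\[
b(x):=\min_{k\in\Z}\bigl(k+\Lambda|xc^{-k}|\bigr).
\]
Then $b(1)=0$ and $b(xc)=b(x)+1$. Since $c$ is central,
\begin{equation}
\label{eq:twosided}
|b(yxy')-b(x)|\leq\Lambda(|y|+|y'|)\qquad(x,y,y'\in G).
\end{equation}
Let $s(g)$ be the unique lift of $g\in\Gamma$ with $b(s(g))=0$. Writing $\bar y$ for the image of $y$ in $\Gamma$, we deduce that
\begin{equation}
\label{eq:section}
y\,s(g)\,y'=s(\bar yg\bar y')\,c^k\qquad\text{with }|k|\leq\Lambda(|y|+|y'|).
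\end{equation}
By (\ref{eq:section}) the bijection $\Gamma\times\Z\to G$, $(g,k)\mapsto s(g)c^k$, is Lipschitz. By (\ref{eq:twosided}) so is its inverse $x\mapsto(\bar x,b(x))$.

By Lemma \ref{lem:CAT0}, $\Gamma$ is semihyperbolic, with paths $w_g$ say. For $k\in\Z$ let $\ell_k$ be the unit-speed path in $\Z$ from $0$ to $k$, constant after it arrives. For $x\in G$ put
\[
w_x(t):=s(w_{\bar x}(t))\,c^{\ell_{b(x)}(t)}.
\]
These paths are the images of uniform quasi-geodesics of $\Gamma\times\Z$. Let $x'=yxy'$ with $|y|,|y'|\leq1$. By (\ref{eq:section}), $y\,s(w_{\bar x}(t))$ is uniformly close to $s(\bar yw_{\bar x}(t))$, and hence to $s(w_{\bar x'}(t))$. By (\ref{eq:twosided}), $|\ell_{b(x)}(t)-\ell_{b(x')}(t)|\leq2\Lambda$. Therefore $d(yw_x(t),w_{x'}(t))$ is uniformly bounded.
\end{proof}

\section{Automaticity}
\label{sec:automatic}

Here we suppose that $H$ is virtually free, and we show in Theorem \ref{thm:automatic} that $G$ is automatic. The projections (\ref{eq:backwards}) must now be rounded to vertices. After rounding, a perturbation of size one need not decay: like a carry in addition, it can survive arbitrarily many projections. We deal with this by arranging that a surviving perturbation has no cumulative effect on the length of the path or on its last coordinate.

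\p{A discrete model}
The group $G$ does not depend on $X$, so we take $X$ to be a locally finite tree, on which $H$ acts without inversions, and $o$ to be a vertex. Then $f$ takes integer values on vertices. Throughout this section we replace $X$ by its vertex set and $\R$ by $\Z$, and we give $X\times X$ the supremum metric. Each $Y_e$ is now isometric to $X$.

A \emph{step} in $\Omega$ is either a crossing or a slide with $d(z,z')\leq1$ and $|a-a'|\leq\lambda$. Steps make $\Omega$ into a connected, locally finite graph on which $G$ acts with finite stabilisers and finitely many orbits.

For edges of types $1$ and $2$ the projections $\pi_e$ are as before. If $Y_e$ is the graph of $h$, we identify the two factors of $X\times X$ by means of $h$, so that $Y_e$ becomes the diagonal. We then redefine
\[
\pi_e(x,y):=(m,m),\qquad\text{where }m\in[x,y]\text{ and }d(x,m)=\lfloor d(x,y)/2\rfloor.
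\]
With the same identification, let $x^-$ be the neighbour of $x$ in the direction of $y$, and let $y^-$ be the neighbour of $y$ in the direction of $x$. For $e$ of type $3$ and $e'$ of type $1$ or $2$, define $r=r_{e,e'}:Y_{e'}\to Y_{e'}$ by
\[
r(x,y):=
\begin{cases}
(x^-,y)&\text{if $e'$ has type $1$ and $d(x,y)$ is odd,}\\
(x,y^-)&\text{if $e'$ has type $2$ and $d(x,y)$ is even and positive,}\\
(x,y)&\text{otherwise.}
\end{cases}
\]
These definitions are $\Gamma$-equivariant.

\begin{lemma}
\label{lem:carry}
Each $\pi_e$ is $1$-Lipschitz. Suppose that $z,z'\in Y_{e'}$ are at distance one and that $\pi_e(z)\neq\pi_e(z')$. Then:
\begin{enumerate}
\item\label{item:mixed} it is not the case that one of $e,e'$ has type $1$ and the other has type $2$;
\item\label{item:same} if $e$ and $e'$ have the same type then $d(\pi_e(z),z)=d(\pi_e(z'),z')$;
\item\label{item:half} if $e$ has type $3$ and $e'$ does not then $r(z)=r(z')$.
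\end{enumerate}
\end{lemma}

\begin{proof}
The Lipschitz claim is clear for types $1$ and $2$. For type $3$, let $(x,y)$ and $(x',y')$ be at distance one, with projections $(m,m)$ and $(m',m')$. The true midpoints of $[x,y]$ and $[x',y']$ are at distance at most one, and $m,m'$ are obtained by moving them at most $1/2$ towards $x,x'$ respectively. If $d(m,m')\geq2$ then both midpoints are moved, directly away from one another. Then $[x,x']$ contains $[m,m']$, contradicting $d(x,x')\leq1$.

In the situation excluded by (\ref{item:mixed}), $\pi_e$ is constant on $Y_{e'}$. Part (\ref{item:same}) is clear for types $1$ and $2$. For type $3$, write $z=(x,hx)$ and $z'=(x',hx')$, with $Y_e$ the diagonal. The numbers $d(x,hx)$ and $d(x',hx')$ differ by $0$ or $2$. In the second case one of the geodesics $[x,hx]$, $[x',hx']$ extends the other by an edge at each end, and so $\pi_e(z)=\pi_e(z')$. Hence the two numbers are equal, and (\ref{item:same}) follows as $d(\pi_e(z),z)=\lceil d(x,hx)/2\rceil$.

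For (\ref{item:half}), suppose that $e'$ has type $1$. Then $y$ is constant on $Y_{e'}$, and $m$ is the point of $[y,x]$ at distance $\lceil d(x,y)/2\rceil$ from $y$. So a unit step in $x$ changes $m$ only when $d(x,y)$ passes between $2k$ and $2k+1$, for some $k$. Then $r$ sends both points to the one with $d(x,y)=2k$. If $e'$ has type $2$ then $x$ is constant, and $m$ changes only when $d(x,y)$ passes between $2k-1$ and $2k$. Then $r$ sends both points to the one with $d(x,y)=2k-1$.
\end{proof}

\p{Blocks and corrections}
Let $(v,z,a)\in\Omega$, and define $E_k$, $\epsilon_k$ and $z_k$ as in (\ref{eq:backwards}), using the new projections. Equation (\ref{eq:run}) still holds. A \emph{block} is a subpath $E_k,\dots,E_l$, with $l\geq k+2$, such that $E_k$ and $E_l$ have type $3$ while the edges between them all have type $1$ or all have type $2$. We regard its \emph{cost}
\[
\mathbf c(z_l):=\Bigl(\sum_{i=k}^{l-1}d(z_i,z_{i+1}),\ \sum_{i=k}^{l-1}\epsilon_if(z_i)\Bigr)\in\Z^2
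\]
as a function of $z_l\in Y_{E_l}$. The map $z_l\mapsto z_{k+1}$ is an isometry from $Y_{E_l}$ onto $Y_{E_{k+1}}$. Let $z_l^*$ be the point which it sends to $r_{E_k,E_{k+1}}(z_{k+1})$, so $d(z_l,z_l^*)\leq1$. The \emph{correction} of the block is
\[
(\Delta_1,\Delta_2):=\mathbf c(z_l^*)-\mathbf c(z_l).
\]
Replacing $z_l$ by $z_l^*$ changes only the first and last of the distances $d(z_i,z_{i+1})$, each by at most one. So $|\Delta_1|\leq2$, and (\ref{eq:run}) gives $|\Delta_2|\leq\lambda$.

\p{Normal paths}
A \emph{leg} is a path in $\Omega$ along which $v$ and $a$ are constant, while the two coordinates of $z$ start together, move at unit speed along geodesics, and each stop on arrival. Its length is the distance between its endpoints in $X\times X$. The \emph{normal path} from $\xi_0$ to $(v,z,a)$ is defined as follows.
\begin{itemize}
\item For $i=1,\dots,n$ in turn, follow the leg from $z_{i-1}$ to $z_i$ and then cross $E_i$. If $E_i$ is the last edge of a block, insert $3+\Delta_1$ \emph{correction steps} just before crossing it. The first of these adds $\Delta_2$ to the last coordinate, and the others are stationary.
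\item Follow the leg from $z_n$ to $z$. Then move the last coordinate monotonically to $a$, in unit steps.
\end{itemize}
Consider the portion of this path from just after the first crossing of a block to just after its last crossing. By construction, its duration and the total change in its last coordinate depend only on the block and on $z_l^*$.

\begin{lemma}
\label{lem:fellow}
The normal paths to two adjacent vertices of $\Omega$ synchronously fellow travel, with a uniform constant.
\end{lemma}

\begin{proof}
Suppose that the vertices differ by a crossing of an edge leading away from $v_+$. Then the paths agree until the first one finishes its last leg. The second makes at most five correction steps and one crossing, and after this both move only in the last coordinate. They fellow travel because that crossing is available at every value of the last coordinate. A bounded change of $a$ is equally harmless.

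It remains to compare $(v,z,a)$ and $(v,z',a)$ with $d(z,z')=1$. By Lemma \ref{lem:carry}, $d(z_i,z'_i)\leq1$ for all $i$. Let $\tau_i$ and $a_i$ be the time and the last coordinate of the first path just after it crosses $E_i$, and define $\tau'_i$ and $a'_i$ likewise. We claim that $\tau_i-\tau'_i$ and $a_i-a'_i$ are uniformly bounded.

Let $j\leq n$ be maximal with $z_j=z'_j$, where $z'_0=z_0$. The two paths agree up to and including their $j$th crossings, so let $i>j$. The second part of Lemma \ref{lem:carry} applies to each consecutive pair of edges in $E_{j+1},\dots,E_i$. By (\ref{item:mixed}), this sequence splits into three parts, any of which may be empty. The first and third parts are runs of edges of a single type, $1$ or $2$. The middle part begins and ends with edges of type $3$, and any two successive edges of type $3$ in it are either adjacent or the two ends of a block.

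Between adjacent edges of type $3$ the two legs have equal lengths, by (\ref{item:same}). For a block $E_k,\dots,E_l$ in the middle part we have $z_l^*=(z'_l)^*$, by (\ref{item:half}), so it contributes equally to the two paths. Thus the middle part affects neither $\tau_i-\tau'_i$ nor $a_i-a'_i$. Within each of the two runs the legs have equal lengths, by (\ref{item:same}), and the contributions to the last coordinate differ by at most $\lambda$, by (\ref{eq:run}). At most three legs and one correction remain, and each makes a bounded difference. This proves the claim.

Geodesics in a tree with nearby endpoints fellow travel and have nearly equal lengths, so the same is true of corresponding legs. By the claim these legs start at nearly equal times and have nearly equal last coordinates. The same holds for the final segments of the two paths, and the lemma follows.
\end{proof}

\begin{theorem}
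\label{thm:automatic}
If $H$ is virtually free then $G$ is automatic.
\end{theorem}

\begin{proof}
Let $F$ be a free normal subgroup of finite index in $H$. The natural map $\Gamma\to H\times H\times R_+\times R_-$ is injective on vertex stabilisers, so the pre-image $G'$ of $F\times F$ in $G$ acts freely on $\Omega$. It has finite index, and so it is enough to prove that $G'$ is automatic \cite[Theorem 4.1.4]{ECHLPT}.

Label each step of a normal path by its $G'$-orbit, together with a tag recording whether it belongs to a leg, a crossing, a correction or the final segment. The alphabet of labels is finite, and a path from $\xi_0$ is determined by its label. Choose a $G'$-equivariant map $\kappa:\Omega\to G'$ with $\kappa(\xi_0)=1$, and let the label of a step from $\xi$ to $\xi'$ represent $\kappa(\xi)^{-1}\kappa(\xi')$. The labels of the normal paths ending in $G'\xi_0$ form a language which maps bijectively to $G'$. As $\kappa$ is a quasi-isometry, this language has the fellow traveller property, by Lemma \ref{lem:fellow}. By \cite[Theorem 2.3.5]{ECHLPT} it remains to show that it is regular.

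A finite automaton reading the label of a path can keep track, modulo $G'$, of the current vertex together with any bounded amount of data near it, such as the edge of $X$ last used by each coordinate of $z$. A tagged path from $\xi_0$, with its tags in the order described above, is normal if and only if it satisfies the following conditions.
\begin{enumerate}
\item[(a)] Within a leg no step is stationary, and neither coordinate backtracks or restarts after stopping. The final segment is monotone.
\item[(b)] The leg which follows a crossing of $e$ ends at a point which $\pi_e$ sends to the start of the leg. For $e$ of type $j\in\{1,2\}$, this says that the $j$th coordinate does not move. For $e$ of type $3$, it says that the second coordinate stops at the same time as the first or one step later and that, if both move, the first step leaves $Y_e$.
\item[(c)] No edge of $\cT$ is crossed twice in succession. Given (b), this could only happen with a leg of length zero between the two crossings.
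\item[(d)] Correction steps occur exactly at the ends of blocks, and are as prescribed.
\end{enumerate}
Conditions (a)--(c) can clearly be checked by such an automaton.

For (d), consider a block $E_k,\dots,E_l$ whose inner edges have type $1$. Write $z_{k+1}=(x,y)$, with $Y_{E_k}$ identified with the diagonal. The last step of the leg from $z_k$ to $z_{k+1}$ reveals the parity of $d(x,y)$. If it is even then the correction is zero. If it is odd then $x^-$ is the previous position of the first coordinate, unless $d(x,y)=1$, in which case $x^-$ is read off from the single step of the leg. The first coordinate does not move again within the block, so the automaton can remember the edge $[x,x^-]$.

Replacing $x$ by $x^-$ shortens the first leg of the block by one. If $Y_{E_l}$ is the graph of $h$, it shortens the last leg by one when that leg arrives at $hx$ from $hx^-$, and otherwise lengthens it by one. This determines $\Delta_1$. Also $\Delta_2=\delta\,(f(x^-)-f(x))$, where $\delta$ is the alternating sum in (\ref{eq:run}) and $f(x^-)-f(x)$ depends only on the orbit of the oriented edge $[x,x^-]$. Blocks with inner edges of type $2$ are treated in the same way, by remembering $[y,y^-]$; there the first leg keeps its length and $\Delta_2=0$. So (d) can also be checked, and the language is regular.
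\end{proof}

\section{Describing $\out(G)$}
\label{sec:description}

We return to a general CAT(0) group $H$ with trivial centre. To prove Theorem \ref{thm:description} we first compute $\out(\Gamma)$, and then decide which automorphisms lift to $G$. The first computation is an instance of the theory of Bass--Jiang \cite{BJ} and Levitt \cite{Levitt}, but it is short enough to give directly.

\p{A result of Forester}
Call a cocompact action of a group on a tree, without inversions, \emph{rigid} if it has the following two properties. Each edge stabiliser is a proper subgroup of the stabilisers of both endpoints. If $e$ and $e'$ are edges at a vertex $v$, and the stabiliser of $e$ fixes $e'$, then some element fixing $v$ takes $e$ to $e'$. Such actions are strongly slide-free in Forester's terminology, so his rigidity theorem gives the following \cite{Forester} (see also \cite{Guirardel}).

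\begin{theorem}[Forester]
\label{thm:Forester}
Given a rigid action of a group on a tree, every automorphism $\theta$ of the group which permutes the vertex stabilisers induces a unique $\theta$-equivariant automorphism of the tree.
\end{theorem}

No $P_\pm$-conjugate of $\iota_i^\pm(H)$ lies in $\iota_j^\pm(H)$ when $i\neq j$, so the action of $\Gamma$ on $\cT$ is rigid. By Lemma \ref{lem:vertices}, the whole of $\aut(\Gamma)$ therefore acts on $\cT$, preserving each of the two orbits of vertices.

\p{Automorphisms of \boldmath{$\Gamma$}}
Each $\alpha\in\aut(H)$ gives an automorphism $\alpha_\Gamma$ of $\Gamma$, which acts as $\alpha$ on all four copies of $H$ and fixes $R_\pm$ and the $t_j$. Let $\mathcal B\leq\aut(\Gamma)$ be generated by the following automorphisms.
\begin{itemize}
\item The \emph{flip}, which interchanges the two copies of $H$ in each of $P_\pm$, and interchanges $t_1$ with $t_2$.
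\item The automorphisms of $R_+$ and $R_-$, extended by the identity on the other generators.
\item The \emph{twists}, which fix $P_\pm$ pointwise and send $t_j\mapsto x_jt_jy_j^{-1}$ for $j=1,2$. Here $x_j\in Z_j^+$ and $y_j\in Z_j^-$, where $Z_j^\pm\cong H\times R_\pm$ is the centraliser of $\iota_j^\pm(H)$ in $P_\pm$.
\end{itemize}
As $P_\pm=\iota_j^\pm(H)\times Z_j^\pm$, distinct choices of $x_j,y_j$ give distinct twists. The twists therefore form a subgroup isomorphic to $H^4\times R_+^2\times R_-^2$, and it has finite index in $\mathcal B$. CAT(0) groups have type $F_\infty$, and hence so does $\mathcal B$.

\begin{lemma}
\label{lem:OutGamma}
There is an exact sequence
\[
1\to\mathcal B\to\out(\Gamma)\xrightarrow{\ \mu\ }\out(H)\to1
\]
with $\mu[\alpha_\Gamma]=[\alpha]$ for all $\alpha\in\aut(H)$.
\end{lemma}

\begin{proof}
The edges of type $3$ are exactly those whose stabilisers are not normal in the adjacent vertex stabilisers, so $\aut(\Gamma)$ preserves their orbit. Hence the stabiliser $\mathcal A$ of $e_3$ in $\aut(\Gamma)$ maps onto $\out(\Gamma)$, and the kernel consists of the conjugations by elements of $\iota_3^+(H)$. Restriction to $\iota_3^+(H)$ gives a homomorphism $\mathcal A\to\aut(H)$. It sends $\alpha_\Gamma$ to $\alpha$ and, as $H$ has trivial centre, it maps these conjugations isomorphically onto $\inn(H)$. It is therefore enough to prove that its kernel, which contains $\mathcal B$, is equal to $\mathcal B$.

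Let $\theta$ be in this kernel, and note that $\theta(P_\pm)=P_\pm$. After composing with the flip if necessary, $\theta$ preserves the types of edges. It then preserves each subgroup $\iota_1^\pm(H)$ and $\iota_2^\pm(H)$. As it fixes $\iota_1^\pm(h)\iota_2^\pm(h)=\iota_3^\pm(h)$, it fixes these subgroups pointwise. After composing with automorphisms of $R_\pm$, it fixes $P_\pm$ pointwise.

For $j=1,2$ we now have $\theta(e_j)=x_je_j$ for some $x_j\in P_+$, which we may take in $Z_j^+$. Thus $\theta(t_j)=x_jt_jy_j^{-1}$ with $y_j\in P_-$. The defining relations of $\Gamma$ force $y_j\in Z_j^-$, so $\theta$ is a twist.
\end{proof}

\p{Lifting to \boldmath{$G$}}
The next lemma shows how the Euler class remembers $\chi$.

\begin{lemma}
\label{lem:lift}
Let $\theta\in\aut(\Gamma)$ with $\mu[\theta]=[\alpha]$, and let $\epsilon=\pm1$. Then $\theta$ lifts to an automorphism of $G$ sending $c$ to $c^\epsilon$ if and only if $\chi\circ\alpha=\epsilon\chi$.
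\end{lemma}

\begin{proof}
Consider any central extension of $\Gamma$ by $\langle c\rangle\cong\Z$ which splits over $P_+$ and over $P_-$. Choose homomorphic sections $s_\pm$ over $P_\pm$, and lifts $\tilde t_j$ of the $t_j$ with $\tilde t_3=1$. There are homomorphisms $\chi_j:H\to\Z$ such that
\begin{equation}
\label{eq:relations}
s_+(\iota_j^+(h))\,\tilde t_j=\tilde t_j\,s_-(\iota_j^-(h))\,c^{\chi_j(h)}\qquad(h\in H,\ j=1,2,3).
\end{equation}
These relations, with those of $P_\pm$ and the centrality of $c$, present the extension. The $\chi_j$ do not depend on the lifts $\tilde t_j$. Changing $s_\pm$ by a homomorphism $\eta:P_\pm\to\Z$ adds $\pm\eta\circ\iota_j^\pm$ to $\chi_j$. Such changes preserve
\[
\chi_1+\chi_2-\chi_3,
\]
and can be used to arrange that $\chi_2=\chi_3=0$. So this character is a complete invariant of the extension, up to equivalence. For $G$ itself, the choices $s_\pm(x)=(x,0)$ and $\tilde t_j=(t_j,0)$ give $\chi_1=\chi$ and $\chi_2=\chi_3=0$.

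Pulling an extension back along $\alpha_\Gamma$ replaces each $\chi_j$ by $\chi_j\circ\alpha$. The flip interchanges $\chi_1$ and $\chi_2$. The other generators of $\mathcal B$ preserve each $\chi_j$; for a twist, use the lift $s_+(x_j)\tilde t_js_-(y_j)^{-1}$. Inner automorphisms preserve every extension. By Lemma \ref{lem:OutGamma}, the pull-back of $G$ along $\theta$ therefore has invariant $\chi\circ\alpha$.

The required lift exists exactly when this pull-back is equivalent to the extension obtained from $G$ by replacing $c$ with $c^\epsilon$. The latter has invariant $\epsilon\chi$.
\end{proof}

\begin{theorem}
\label{thm:description}
There are exact sequences
\begin{gather*}
1\to\mathcal K\to\out(G)\to\out(H,\chi)\to1,\\
1\to\Hom(\Gamma,\Z)\to\mathcal K\to\mathcal B\to1.
\end{gather*}
In particular, $\mathcal K$ has type $F_\infty$.
\end{theorem}

\begin{proof}
As $\langle c\rangle$ is the centre of $G$, there is a natural map $\out(G)\to\out(\Gamma)$. By Lemma \ref{lem:lift} its image is $\mu^{-1}(\out(H,\chi))$. As $\chi\neq-\chi$, the same lemma shows that an automorphism of $G$ which induces the identity on $\Gamma$ fixes $c$. It therefore has the form $x\mapsto xc^{\eta(\bar x)}$ with $\eta\in\Hom(\Gamma,\Z)$. Since $\Gamma$ has trivial centre, such an automorphism is inner only if $\eta=0$. So the kernel of $\out(G)\to\out(\Gamma)$ is the finitely generated abelian group $\Hom(\Gamma,\Z)$. Now apply Lemma \ref{lem:OutGamma}.
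\end{proof}

The relations (\ref{eq:relations}) also explain why $G$ is not CAT(0). They imply that every homomorphism $G\to\Z$ kills $c$. In a CAT(0) group, on the other hand, an infinite cyclic central subgroup is virtually a direct factor \cite[Theorem II.6.12]{BH}, and so by transfer it survives in some homomorphism to $\Z$.

\section{Non-positively curved groups with wild outer automorphism groups}
\label{sec:applications}

To apply Theorem \ref{thm:construction} we need pairs $(H,\chi)$ for which $\out(H,\chi)$ can be identified. In the following groups $H$, Dehn twists generate a subgroup of finite index in $\out(H)$, and they move $\chi$ along a line.

\begin{proposition}
\label{prop:input}
Let $W$ be a freely indecomposable CAT(0) group with trivial centre and with $\out(W)$ finite. Suppose that $W$ has a non-trivial, finite, self-normalising subgroup $D$, and let $\omega:W\to\Z$ be an epimorphism. For each $k\geq1$ there is a CAT(0) group $H$ with trivial centre, and an epimorphism $\chi:H\to\Z$, such that
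\[
Q_k:=\{(w_1,\dots,w_k)\in W^k:\omega(w_1)+\dots+\omega(w_k)=0\}
\]
embeds with finite index in $\out(H,\chi)$. If $W$ is virtually free, or residually finite, then so is $H$.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_k$ be cyclic groups of distinct prime orders, none of which is the order of an element of $W$. Let $(W_i,D_i)$ be a copy of $(W,D)$, let $D'_i$ be a further copy of $D$, and put $V_i:=(D'_i*W_i)\times C_i$. Define
\[
H:=\langle V_1,\dots,V_k,s\ ;\ D_i=D'_{i+1}\ (1\leq i<k),\ D_k=sD'_1s^{-1}\rangle,
\]
where copies of $D$ are identified elementwise. This is the fundamental group of a circle of groups with finite edge groups. So $H$ is CAT(0) \cite[Chapter II.11]{BH}, and it inherits virtual freeness and residual finiteness from $W$.

As in Lemma \ref{lem:vertices}, $C_i$ is the only subgroup of its order up to conjugacy, and its centraliser is $V_i$. So the centre of $H$ lies in the centre $C_1$ of $V_1$, and it is trivial because $V_1\neq H$. Moreover, every automorphism of $H$ preserves the conjugacy class of each of the self-normalising subgroups $V_i$. This gives a homomorphism
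\[
\sigma:\out(H)\to\prod_{i=1}^k\out(V_i).
\]
The subgroups $D_i$ and $D'_i$ lie in different free factors of $D'_i*W_i$. Hence the action of $H$ on its Bass--Serre tree is rigid, and $\aut(H)$ acts on this tree by Theorem \ref{thm:Forester}.

We claim that $\ker\sigma$ is finite. Put $V_{k+1}:=sV_1s^{-1}$, and let $u_1,\dots,u_{k+1}$ be the path of vertices fixed by $V_1,\dots,V_{k+1}$. A class in $\ker\sigma$ has a representative $\theta$ which acts on each $V_i$ as $x\mapsto g_ixg_i^{-1}$, where $g_1=1$ and $g_{k+1}=\theta(s)s^{-1}$. Let $e=[u_i,u_{i+1}]$, whose stabiliser is $D_i$. Then $g_i^{-1}\theta(e)$ is an edge at $u_i$ with stabiliser $D_i$. By rigidity it equals $xe$ for some $x\in N_{V_i}(D_i)$. Similarly $g_{i+1}^{-1}\theta(e)=x'e$ for some $x'\in N_{V_{i+1}}(D_i)$. Therefore
\[
g_i^{-1}g_{i+1}\in N_{V_i}(D_i)\,N_{V_{i+1}}(D_i).
\]
Both normalisers are finite. So there are finitely many possibilities for the $g_i$, and these determine $\theta$. The claim follows.

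By the Kurosh subgroup theorem, automorphisms of $D'_i*W_i$ preserve the conjugacy classes of the two factors. By Theorem \ref{thm:Forester}, each outer class then has a unique representative preserving both factors, and so $\out(D'_i*W_i)\cong\aut(D)\times\aut(W)$. The natural map $\out(V_i)\to\out(D'_i*W_i)$ has finite kernel. As $W$ has trivial centre and $\out(W)$ is finite, the automorphisms which fix $D'_i\times C_i$ and act on $W_i$ as inner automorphisms give a copy of $W$ of finite index in $\out(V_i)$.

For $w\in W_i$, let $\theta_w\in\aut(H)$ fix $V_1,\dots,V_{i-1}$ and $D'_i$, act as $x\mapsto wxw^{-1}$ on $W_i\times C_i,V_{i+1},\dots,V_k$, and send $s$ to $ws$. Checking on generators, $w\mapsto\theta_w$ is a homomorphism on each $W_i$, and the images for distinct $i$ commute. The resulting map $W^k\to\out(H)$, followed by $\sigma$, is an isomorphism onto the product of the copies of $W$ just described. As $\ker\sigma$ is finite, $W^k$ embeds with finite index in $\out(H)$.

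Let $\chi:H\to\Z$ restrict to $\omega$ on each $W_i$, and kill $s$ and each $C_i$. If $\theta$ corresponds to $(w_1,\dots,w_k)$ then $\chi\circ\theta$ agrees with $\chi$ on each $V_i$, and sends $s$ to $\sum_i\omega(w_i)$. Hence $W^k\cap\out(H,\chi)=Q_k$.
\end{proof}

Suppose that $G$ is obtained from such a pair $(H,\chi)$ by Theorem \ref{thm:construction}. As $\mathcal K$ has type $F_\infty$, the group $\out(G)$ is finitely presented if and only if $Q_k$ is, and has type $FP_n$ if and only if $Q_k$ does \cite[Proposition 2.7]{Bieri}. The same is therefore true of type $F_n$. It remains to choose $W$.

\p{Proof of Theorem \ref{thm:main}}
For this theorem $W$ must be virtually free.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D=\langle x\rangle\times\langle y\rangle$ be the Klein four-group, and let
\[
W:=\langle D,a\ ;\ axa^{-1}=y\rangle,\qquad\omega(a):=1.
\]
The Bass--Serre tree of $W$ is $4$-regular, and the action on it is geometric and rigid. So $W$ is virtually a non-abelian free group. As $D$ fixes a unique vertex, it is self-normalising. The centre of $W$ lies in $D$, so fixes the whole tree, and so lies in $\langle x\rangle\cap\langle y\rangle=1$. In any free splitting of $W$, a factor containing $D$ also contains $a$, since $axa^{-1}=y$. Thus $W$ is freely indecomposable. The vertex stabilisers are the maximal finite subgroups. So, by Theorem \ref{thm:Forester}, each outer automorphism has a representative which preserves $D$ and sends $a$ into $Da^{\pm1}D$. Hence $\out(W)$ is finite.

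Apply Proposition \ref{prop:input} with $k=n+1$, and then Theorem \ref{thm:construction}. The resulting group $G_n$ is automatic, semihyperbolic, residually finite and quasi-isometric to a CAT(0) group.

Let $F$ be a free subgroup of finite index in $W$. Using Nielsen transformations, choose a basis of $F$ on which $\omega$ is constant. Then $Q_k\cap F^k$ is the Bestvina--Brady group of a join of $k$ finite sets, each with at least two points. This join is a non-trivial wedge of $n$-spheres up to homotopy. So $Q_k$ has type $F_n$ but not type $FP_{n+1}$ \cite{BB} (these are the examples of Stallings and Bieri). The same therefore holds for $\out(G_n)$.

When $n=0$, the group $Q_1\cap F$ is free of infinite rank, and its pre-image in $\out(G_0)$ has finite index.
\end{proof}

\p{Proof of Theorem \ref{thm:FP}}
Here $W$ is a finite extension of a right-angled Artin group, of the kind used by Leary--Nucinkis \cite{LN}.

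\begin{proof}[Proof of Theorem \ref{thm:FP}]
The $2$-skeleton of the Poincar\'e dodecahedral space is a regular cell complex with five vertices, ten edges and six pentagons. It is acyclic but not simply connected, and the alternating group $D:=A_5$ acts on it with no global fixed point \cite{FR}. Let $K$ and $L$ be its first and second barycentric subdivisions, and let $A_L$ be the right-angled Artin group of the flag complex $L$. The vertices of $L$ are the simplices of $K$, and two of them are adjacent when they are comparable under inclusion.

We first show that $\out(A_L)$ is finite. By Laurence's theorem \cite{Laurence}, it is enough to check that no vertex of $L$ has its link contained in the star of another, and that no star separates $L$.

For the first condition, let $\sigma$ be a simplex of $K$. If $\sigma$ is a triangle then no other simplex is comparable with all of its vertices. If $\sigma$ is a vertex then it lies in at least three edges, and no other simplex is comparable with all of these. If $\sigma$ is an edge then any other simplex comparable with both its vertices is a triangle, and this is incomparable with the other triangles containing $\sigma$, of which there is at least one.

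For the second condition, note that each vertex link of $K$ is a $10$-cycle, the complete bipartite graph $K_{2,3}$, or the subdivided complete graph on four vertices. None of these is disconnected by deleting one vertex or two adjacent vertices. So deleting the vertices of a simplex does not disconnect the $1$-skeleton of $K$: each vertex of a minimal counterexample would have neighbours in every remaining component, and the other vertices would then separate its link. Every simplex incomparable with $\sigma$ has a vertex outside $\sigma$, and it follows that the complement in $L$ of the star of $\sigma$ is connected.

Now put $W:=A_L\rtimes D$. This group is CAT(0), residually finite and one-ended, so freely indecomposable. The group $A_L$ has trivial centre and $D$ acts faithfully on its abelianisation, so $A_L$ has trivial centraliser in $W$. Hence $W$ has trivial centre, and an automorphism of $W$ preserving $A_L$ is determined by its restriction to $A_L$. Such automorphisms have finite index in $\aut(W)$, so $\out(W)$ is finite.

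If $g\in A_L$ normalises $D$ then it commutes with $D$. If also $g\neq1$ then the generators which can begin a reduced word for $g$ span a $D$-invariant simplex of $L$, and this is impossible. So $D$ is self-normalising.

Let $\omega$ send each standard generator of $A_L$ to $1$. The Bestvina--Brady group of $L$ has finite index in $Q_1=\ker\omega$. As $L$ is acyclic but not simply connected, $Q_1$ has type $FP_\infty$ but is not finitely presented \cite{BB}. Proposition \ref{prop:input} with $k=1$, followed by Theorem \ref{thm:construction}, gives the required group.
\end{proof}

\end{document}
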